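\documentclass[letterpaper]{scrartcl}
\usepackage[totalwidth=430pt, totalheight=600pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\depth}{\mathtt{depth}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\splay}{\textsc{splay}}
\newcommand{\search}{\textsc{search}}
\renewcommand{\qedsymbol}{\rule{.7ex}{1.7ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Splay trees on trees, one node at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Search trees on trees (STTs) extend binary search trees from paths to arbitrary tree-shaped search spaces. Berendsohn and Kozma (SODA 2022) carried Splay over to this setting and proved that the resulting algorithm, SplayTT, is \emph{statically optimal}: on $n$ nodes it serves every search sequence $X$ at cost $\fO(\OPT(X)+n^2)$, where $\OPT(X)$ is the cost of the best fixed STT.

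We give a short, self-contained proof of this theorem, for the same algorithm. First, we show that the invariant on which SplayTT depends can be tested node by node, and that a rotation endangers it at one node only. Second, we replace the potential-function calculation by a count of the work attributable to a single node. The count uses no weights, ranks, or depths, and summing it over the nodes of an optimal tree gives the theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A binary search tree (BST) is a strategy for locating a node on a path: query a node, learn on which side the target lies, and recurse. The same strategy makes sense when the path is replaced by a tree $S$, if a query reveals the component that holds the target once the queried node is deleted. The resulting structures are called \emph{search trees on trees} (STTs).

Like BSTs, they can be reshaped by rotations between searches. Bose, Cardinal, Iacono, Koumoutsos, and Langerman~\cite{Bose20} began the study of such adaptive STTs, and asked whether the Splay tree of Sleator and Tarjan~\cite{ST85} has a counterpart among them. Berendsohn and Kozma~\cite{BK22} answered with \emph{SplayTT}, an algorithm that works on the class of \emph{Steiner-closed} STTs (defined in \S\,\ref{sec:prelim}). Their main result, Theorem~3 of their paper, is that SplayTT competes with every fixed search tree.

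\begin{restatable}[Berendsohn and Kozma]{theorem}{mainthm}\label{thm:main}
Let $X$ be any sequence of searches in an $n$-node tree $S$, and let $\OPT(X)$ be its cost in the best fixed STT on $S$. Started from any Steiner-closed STT, SplayTT is well defined, keeps the tree Steiner-closed, and serves $X$ at cost $\fO(\OPT(X)+n^2)$.
\end{restatable}

The original proof has two parts. The structural part identifies Steiner-closed trees with trees whose subtrees have at most two boundary nodes, and tracks boundary sizes through the rotations of a search. The amortized part defines a potential from the depths in a reference tree, bounds its change for each of three kinds of steps, and telescopes these bounds. We give a shorter argument for each part.

\medskip

For the structural part (\S\,\ref{sec:rot} and \S\,\ref{sec:splay}) we observe that a tree is Steiner-closed exactly if every node sees its own ancestors in at most two directions of $S$. A rotation can add a direction only at the node that it moves down. Boundaries are then not needed at all.

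Our main simplification is in the amortized part (\S\,\ref{sec:opt}). A double step of SplayTT rearranges a connected set of nodes, and we charge the step to the highest node $r$ of this set in the reference tree. Let $D$ be the set of nodes below $r$ in that tree. A step charged to $r$ either climbs out of $D$, or it \emph{buries} a node, meaning that the whole subtree of the node now lies in $D$. Only a step that climbs out of $D$ can undo a burial. A search has at most two such steps, and has none unless its target is in $D$. So the charge to $r$ is at most $|D|$ plus a constant for each search in $D$. Summed over $r$, the second term is at most a constant times the cost of the reference tree.

\paragraph{Further related work.}
The potential used in~\cite{BK22} is adapted from the \emph{min-depth potential} of Chalermsook, Goswami, Kozma, Mehlhorn, and Saranurak~\cite[\S\,3.2]{landscape}; Berendsohn and Kozma attribute it to Saranurak. These two analyses are the closest to ours. In fact, adding up the numbers of buried nodes over all $r$ recovers their potential (see the last remark of \S\,\ref{sec:opt}). Our point is that the summands can be handled separately, and that the arithmetic then disappears. For BSTs, Chmel et al.~\cite[\S\,3]{Chmel26} recently sketched another proof of static optimality, using heavy paths and a potential built from differences of reference depths. Berendsohn~\cite{Ber24} applied SplayTT and two variants of it to dynamic forests.

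We keep two ideas from earlier proofs. The disjointness property of double steps (Lemma~\ref{lem:step}(ii)) underlies the access lemma of~\cite{ST85}, and letting the second phase of a search pay for the single rotations of the first (Lemma~\ref{lem:cost}) is due to~\cite{BK22}. Counting separately at each node of a reference tree is familiar from Wilber's first lower bound~\cite{Wilber}, and is similar in spirit to the top-down analysis of path compression by Seidel and Sharir~\cite{SS05}. The proof below does not rely on any result of these papers.

\section{Preliminaries}\label{sec:prelim}

Fix a tree $S$ with node set $V$ of size $n$. A set of nodes is \emph{connected} if it induces a connected subgraph of $S$. The components of $S\setminus z$ are the \emph{branches at $z$}, and $z$ \emph{separates} two nodes if they lie in different branches at $z$. We constantly use that \emph{a connected set avoiding $z$ lies in one branch at $z$}.

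\paragraph{Search trees on trees.}
The model is that of~\cite{Bose20,BK22}.

\begin{definition}[STT]
A search tree on $S$ consists of a root $r\in V$ and, attached below $r$, one search tree on each branch at $r$.
\end{definition}

A node counts as its own ancestor and descendant. In an STT $T$, we write $T_v$ for the set of descendants of $v$ (its \emph{subtree}) and $P_v$ for the set of its ancestors (its \emph{search path}). We let $\depth_T(v)=|P_v|$. Unfolding the definition gives the following.

\begin{observation}\label{obs:conn}
Every subtree is connected. The subtrees of the children of $p$ are the components of $T_p\setminus\{p\}$ in $S$, so $T_q\cup\{p\}$ is connected for each child $q$ of $p$.
\end{observation}

\begin{definition}[Rotation]
Let $q$ be a child of $p$. A \emph{rotation at $q$} puts $q$ in the place of $p$ and makes $p$ a child of $q$. If the subtree of a former child of $q$ contains a neighbor of $p$ in $S$, that child is handed over to $p$. We say that the rotation \emph{lowers} $p$.
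\end{definition}

The result is again an STT, in which the subtree of $q$ is the old $T_p$, the subtree of $p$ has shrunk, and all other subtrees are as before. We record what this means for ancestors.

\begin{observation}\label{obs:rot}
In a rotation at $q$ that lowers $p$, only $p$ loses descendants. Only the nodes of $T_p\setminus T_q$ gain an ancestor, and they gain only $q$.
\end{observation}

\paragraph{Steiner-closed STTs.}
For $A\subseteq V$, let $\deg(z,A)$ be the number of branches at $z$ that meet $A$. This number cannot grow when $A$ shrinks.

\begin{definition}[Steiner-closed, branching]
A set $A$ is \emph{Steiner-closed} if $\deg(z,A)\le 2$ for all $z\notin A$. An STT is Steiner-closed if all its search paths are. A \emph{branching node} of a search path $P$ is a node $b\in P$ with $\deg(b,P)\ge 3$.
\end{definition}

These notions are stated in~\cite{Bose20,BK22} in terms of the convex hull of $A$, the smallest connected subgraph of $S$ containing $A$. The definitions agree, because $\deg(z,A)$ is the degree of $z$ in the hull if $z$ belongs to it, and is at most $1$ otherwise.

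\paragraph{Static and dynamic cost.}
A fixed STT $R$ serves $X=(x_1,\dots,x_m)$ at cost $\cost_R(X)=\sum_i\depth_R(x_i)$, and $\OPT(X)$ is the minimum of this over all STTs $R$ on $S$. An adaptive algorithm begins the $i$-th search with a pointer at the root of its current tree, and must bring the pointer to $x_i$ at some point. It pays one unit per search, one for moving the pointer along a tree edge, and one for a rotation at the pointer.

\section{Rotations in Steiner-closed trees}\label{sec:rot}

The definition of a Steiner-closed tree tests every node against every search path that avoids it. One test per node is enough.

\begin{lemma}\label{lem:local}
An STT $T$ is Steiner-closed if and only if $\deg(z,P_z)\le 2$ for all $z\in V$.
\end{lemma}
\begin{proof}
The condition is necessary, since $P_z\setminus\{z\}$ is empty or a search path. Conversely, let $z\notin P_v$, and let $u\neq z$ be the lowest common ancestor of $v$ and $z$. Any nodes of $P_v$ below $u$ lie in $T_c$ for one child $c$ of $u$, and the connected set $T_c\cup\{u\}$ avoids $z$. So these nodes are in the same branch at $z$ as $u$, and $\deg(z,P_v)=\deg(z,P_u)\le\deg(z,P_z)\le 2$.
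\end{proof}

We deduce the two facts that splaying needs. Versions of both appear in~\cite{BK22,Ber24}.

\begin{lemma}\label{lem:rot}
Let $q$ be a child of $p$ in a Steiner-closed STT $T$.
\begin{compactenum}[(i)]
\item If $\deg(p,P_q)\le 2$, then the tree is still Steiner-closed after a rotation at $q$.
\item If $p$ has a parent $g$, then $p$ separates $q$ and $g$, or $q$ separates $p$ and $g$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:local} and Observation~\ref{obs:rot}, only the nodes $z\in T_p\setminus T_q$, which gain the ancestor $q$, need checking. The new search path of $p$ is the old $P_q$, so $p$ passes. Any other such $z$ is avoided by the connected set $T_q\cup\{p\}$, so $q$ is in the same branch at $z$ as the old ancestor $p$.

(ii) Let $z$ be the node common to the three paths of $S$ between $q$, $p$, and $g$. Either $z$ is one of these three nodes or $\deg(z,P_q)\ge3$, and in both cases $z\in P_q$. Also $z\in T_p$, as this connected set contains $q$ and $p$. Hence $z\in\{p,q\}$.
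\end{proof}

\section{Splay trees on trees}\label{sec:splay}

Algorithm~\ref{alg} is the SplayTT algorithm of~\cite{BK22}. A search first splays the branching nodes of the search path, each up to the next one, and then splays the target to the root. The parent of the root is taken to be $\mathit{null}$.

\begin{algorithm}[ht]
\caption{SplayTT~\cite{BK22}}\label{alg}
\begin{algorithmic}[1]
\Procedure{splay}{$y,t$}
  \While{the parent $p$ of $y$ is not $t$}
    \State $g\gets$ parent of $p$
    \If{$g=t$} rotate at $y$ \Comment{ZIG}
    \ElsIf{$p$ separates $y$ and $g$} rotate at $p$, then at $y$ \Comment{ZIG-ZIG}
    \ElsIf{$y$ separates $p$ and $g$} rotate at $y$ twice \Comment{ZIG-ZAG}
    \EndIf
  \EndWhile
\EndProcedure
\Procedure{search}{$x$}
  \State walk down to $x$; let $b_1,\dots,b_k$ be the branching nodes of $P_x$, from the top
  \State $b_0\gets\mathit{null}$
  \For{$i=k,\dots,1$} $\splay(b_i,b_{i-1})$ \Comment{phase 1}
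  \EndFor
  \State $\splay(x,\mathit{null})$ \Comment{phase 2}
\EndProcedure
\end{algorithmic}
\end{algorithm}

One iteration of the while-loop is a \emph{step}, and ZIG-ZIG and ZIG-ZAG are \emph{double steps}. By Lemma~\ref{lem:rot}(ii), one of the three cases applies whenever the current tree is Steiner-closed. The \emph{nodes of a step} are $y$, $p$ and, for a double step, $g$. Its \emph{lower set} $L$ is the subtree of $y$, and its \emph{upper set} $U$ is the subtree of its highest node, both taken before the step.

\begin{lemma}\label{lem:step}
Let a step turn $T$ into $T'$.
\begin{compactenum}[(i)]
\item Only the nodes of the step change their subtrees. Their old subtrees contain $L$, their new subtrees are contained in $U$, and $T'_y=U$.
\item If it is a double step, then no node of $L$ lies in both $T'_p$ and $T'_g$.
\end{compactenum}
\end{lemma}
\begin{proof}
Consider a ZIG-ZIG. After its first rotation, the subtree of $g$ is connected and avoids $p$. The same holds for $L$, and $p$ separates $y\in L$ from $g$, so the two sets are disjoint. In particular $y$ is still a child of $p$, and the second rotation lowers $p$ without changing the subtree of $g$. In a ZIG-ZAG, the connected sets $T'_p$ and $T'_g$ avoid $y$, which separates $p$ from $g$, so they are disjoint. This proves (ii). In all three cases, the rotations involve only nodes of the step and bring $y$ to the place of the highest one, which gives (i).
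\end{proof}

\begin{lemma}\label{lem:search}
On a Steiner-closed STT, $\search(x)$ is well defined and keeps the tree Steiner-closed. Throughout phase 1, the nodes $b_1,\dots,b_k$ are proper ancestors of $x$.
\end{lemma}
\begin{proof}
Let $P$ be the initial search path of $x$. By Lemma~\ref{lem:local}, the nodes of $P$ above $b_i$ meet at most two branches at $b_i$. Those below $b_i$ lie in the subtree of one child, and so meet at most one. As $P$ meets three, we have $b_i\neq x$, and there is a branch $K_i$ at $b_i$ such that
\begin{equation}\label{eq:K}
\text{$K_i$ contains all nodes of $P$ below $b_i$, and none above $b_i$.}
\end{equation}

\emph{Phase 1.} The call $\splay(b_i,b_{i-1})$ lowers just the nodes of $P$ strictly between $b_{i-1}$ and $b_i$ (for $i=1$, those above $b_1$), since earlier calls only rearranged nodes below $b_i$. No $b_j$ is lowered, so each remains an ancestor of $x$. Every rotation is therefore at an ancestor $q$ of $x$. By Observation~\ref{obs:rot}, $x$ gains no ancestors, so $P_q\subseteq P$. The lowered node is not a branching node of $P$, so Lemma~\ref{lem:rot} shows inductively that the tree stays Steiner-closed and every step is defined.

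After the call, the subtree of a node that it lowered is a connected set that avoids $b_i$ and contains a node outside $K_i$. This subtree misses $x\in K_i$, so the lowered node has left the search path of $x$.

\emph{Phase 2.} The search path $P'\subseteq P$ of $x$ now consists of $b_1,\dots,b_k$ and nodes of $P$ below $b_k$ (if $k=0$, then $P'=P$). Only the $b_i$ could be branching nodes of $P'$. By~\eqref{eq:K}, each node of $P'\setminus\{b_i\}$ lies in $K_i$ or is one of $b_1,\dots,b_{i-1}$. For $i>1$ the latter lie in $V\setminus K_{i-1}$, a connected set avoiding $b_i$. Hence $\deg(b_i,P')\le2$, and $P'$ has no branching nodes. All rotations of phase 2 are at ancestors of $x$, so Lemma~\ref{lem:rot} applies as before.
\end{proof}

After a step, its upper set is the subtree of the splayed node. The next step of the same phase splays this node or one of its ancestors. The lower and upper sets of the successive steps in \emph{one phase} of $\search(x)$ thus form a chain
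\begin{equation}\label{eq:chain}
x\in L_1\subseteq U_1\subseteq L_2\subseteq U_2\subseteq\cdots.
\end{equation}

Finally, we show that it suffices to count double steps.

\begin{lemma}\label{lem:cost}
A search with $s$ double steps makes at most $4s+2$ rotations and costs $\fO(s+1)$.
\end{lemma}
\begin{proof}
Each of the $k+1$ calls of $\splay$ has at most one ZIG. A rotation reduces the depth of $x$ by at most one, so by Lemma~\ref{lem:search} phase 2 makes at least $k$ rotations. It also makes at most $2s+1$. Hence there are at most $2s+2$ ZIGs, and at most $4s+2$ rotations in all. As $x$ ends at the root, its initial depth is at most $4s+3$. In each phase the pointer walks down to $x$ and back up, with $\fO(1)$ further moves per step.
\end{proof}

\section{Static optimality}\label{sec:opt}

It remains to prove the cost bound of the theorem.

\mainthm*

Consider all steps made while serving $X=(x_1,\dots,x_m)$. For $D\subseteq V$, let $m(D)$ be the number of indices $i$ with $x_i\in D$. The bound rests on the following count, which involves no reference tree.

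\begin{lemma}\label{lem:count}
Let $r\in V$ and $D\subseteq V\setminus\{r\}$. At most $|D|+6\,m(D)$ double steps have an upper set $U$ with $r\in U\subseteq D\cup\{r\}$.
\end{lemma}

We first derive the theorem. Let $R$ be any STT on $S$, and let $D_r$ be the set of proper descendants of $r$ in $R$. Given a double step, let $r$ be the lowest common ancestor in $R$ of its upper set $U$. Then $r\in U$, since otherwise the connected set $U$ would lie in the subtree of one child of $r$, by Observation~\ref{obs:conn}. So $r\in U\subseteq D_r\cup\{r\}$. Each node $v$ belongs to exactly $\depth_R(v)-1$ of the sets $D_r$, so by Lemma~\ref{lem:count} the total number $N$ of double steps satisfies
\begin{equation}\label{eq:total}
N~\le~\sum_{r\in V}\bigl(|D_r|+6\,m(D_r)\bigr)~\le~\sum_{v\in V}\depth_R(v)+6\bigl(\cost_R(X)-m\bigr).
\end{equation}
By Lemma~\ref{lem:cost}, SplayTT pays $\fO(N+m)$. For an optimal $R$ this is $\fO(\OPT(X)+n^2)$, which together with Lemma~\ref{lem:search} proves Theorem~\ref{thm:main}.

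\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call a step an \emph{exit} if $L\subseteq D$ and $U\not\subseteq D$. By~\eqref{eq:chain}, a phase has at most one exit, and has none unless the target is in $D$. So there are at most $2\,m(D)$ exits.

Call a node \emph{buried} while its subtree is contained in $D$, comparing the trees before and after each step. By Lemma~\ref{lem:step}(i), only an exit can unbury a node: if $L\not\subseteq D$, then no node of the step is buried before it, and if $U\subseteq D$, then all are buried after it. An exit unburies at most two nodes, as its highest node was not buried. Since only nodes of $D$ can be buried, there are at most $|D|+4\,m(D)$ burials.

Now take a double step with $r\in U\subseteq D\cup\{r\}$. If $r\notin L$, it is an exit. If $r\in L$, then neither $p$ nor $g$ is buried before the step. By Lemma~\ref{lem:step}(ii), the new subtree of one of them lies in $U\setminus\{r\}\subseteq D$, so the step makes a burial. Adding the bounds on exits and burials gives the claim.
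\end{proof}

\paragraph{Remark.}
The bound~\eqref{eq:total} also gives the refinement noted in~\cite{BK22}: if every node is searched, then $\sum_v\depth_R(v)\le\cost_R(X)$ and the additive term vanishes. For general $X$, the term can be lowered to $\fO(n\log n)$. Let $h=\lfloor\log_2 n\rfloor+1$. In an optimal tree, rebuild every subtree rooted at depth $h+1$ by recursively choosing centroids, so that it has height at most $h$. No depth more than doubles, and all depths are now at most $2h$. Applying~\eqref{eq:total} to this tree gives the cost bound $\fO(\OPT(X)+n\log n)$.

\paragraph{Remark.}
A node $v$ of the current tree $T$ is buried with respect to $D_r$ exactly if $r$ is a proper ancestor in $R$ of the lowest common ancestor of $T_v$ in $R$. The numbers of buried nodes, summed over all $r$, therefore add up to $\sum_v\bigl(\min_{u\in T_v}\depth_R(u)-1\bigr)$. Up to a negative factor and an additive constant, this is the potential of~\cite{landscape,BK22}. The proof above never forms this sum. In return, Lemma~\ref{lem:count} bounds the work charged to each node separately, in terms of only the nodes and searches below it in $R$.

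\end{document}
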